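# Many-strain competition in quasi-neutral stochastic disease dynamics: an exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the fixation problem for any number of strains that share the same basic reproduction number in the stochastic Susceptible-Infected-Susceptible (SIS) model. In a large population the fixation probabilities are quadratic polynomials in the strain frequencies: the winner is distributed as the strain of the later to recover of two randomly chosen infectives. This extends the two-strain results of Parsons and Quince (2007), Lin, Kim and Doering (2012) and Kogan et al. (2014). We prove the formula for the underlying Markov chain, with a relative error $O(\ln^2N/N)$ for macroscopic initial conditions, where $N$ is the population size. The same bound holds for the two-strain Susceptible-Infected-Recovered (SIR) model with population turnover. For two strains in either model we also treat outbreaks started by fixed numbers of infectives. Once the fast strain has taken off, the slow strain wins with a probability proportional to $N^{a-1}$, where $a<1$ is the ratio of their rates, and we find the prefactor.

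## I. Introduction

When competitors are equally good at exploiting a resource, chance decides which of them survives. The odds need not be even, because the competitors may live at different speeds. In epidemiology this happens when strains of a pathogen have the same basic reproduction number $\mathcal R$ but different recovery rates. The deterministic equations then have a continuum of endemic states. Shot noise moves the system through this continuum until one strain is left. Such competition is called quasi-neutral.

The two-strain problem is well understood. Parsons and Quince [1] and Parsons, Quince and Plotkin [2] found the fixation probabilities and times for a model equivalent to the SIS model, and Lin, Kim and Doering [3] gave a geometric derivation. Kogan et al. [4] developed a perturbation method and used it to solve the two-strain SIR model with population turnover as well. The slow strain is favored at high prevalence and the fast strain at low prevalence [4,5]. The reduction to a diffusion is now available in any dimension, through Katzenberger's theorem [6] and the formulas of Parsons and Rogers [7]. Parsons, Lambert, Day and Gandon [8] formulated a multi-strain stochastic theory of pathogen evolution and applied it to the fixation of one mutant in one resident.

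For three or more strains the reduced backward equation is a partial differential equation, and we know of no earlier closed-form solution with distinct rates. Recent work on fixation among many alleles gives weak-selection expansions [9,10] and an exact recursive series [11]. It concerns populations of fixed size, and does not include the noise-induced drift caused by unequal turnover.

Here we show that the SIS problem is solvable for any number $K$ of strains and arbitrary recovery rates $\kappa_1,\dots,\kappa_K$. If the strains have frequencies $y_1,\dots,y_K$ in the endemic state, strain $i$ reaches fixation with probability

$$
\pi_i=y_i\sum_{k=1}^K c_{ik}\,y_k,\qquad c_{ik}=\frac{2\kappa_k}{\kappa_i+\kappa_k}. \tag{1}
$$

We also bound the error of Eq. (1), and of the SIR formula of Ref. [4], at finite $N$. The bound is relative and is uniform down to small inocula. It therefore gives the probabilities of rare outcomes, which weak convergence to a diffusion does not. In particular, it corrects the estimate in Ref. [4] of the advantage of the fast strain.

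Section II introduces the models. Section III constructs polynomial solutions of the effective diffusion, and Section IV uses them to find the fixation probabilities. Section V examines the dependence on initial conditions, and Section VI discusses the results. The finite-$N$ proofs are in the Appendices.

## II. Models

### A. $K$-strain SIS model and its deterministic limit

Let $S$ be the number of susceptibles and $n_k$ the number of infectives with strain $k$. All strains have the same $\mathcal R>1$. We choose the unit of time so that $\kappa_1=1\ge\kappa_k>0$, and write
$$\rho=\mathcal RS/N,\qquad u=\rho-1 .$$
The transitions are listed in Table I.

| Event | Model | Transition | Rate |
|---|---|---|---|
| Infection | both | $S\to S-1,\ n_k\to n_k+1$ | $\kappa_k\rho\,n_k$ |
| Recovery | SIS | $n_k\to n_k-1,\ S\to S+1$ | $\kappa_kn_k$ |
| Removal of infectives | SIR | $n_k\to n_k-1$ | $\kappa_kn_k$ |
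| Renewal of susceptibles | SIR | $S\to S+1$ | $\mu N$ |
| Removal of susceptibles | SIR | $S\to S-1$ | $\mu S$ |

*Table I. Transition rates of the two models.*

In the SIS model $S+\sum_kn_k=N$. We set $r=1-1/\mathcal R$ and $w_k=1$, and define
$$\Omega=rN,\qquad b=\mathcal Rr,\qquad x_k=n_k/\Omega,\qquad m=\sum_kw_kx_k .$$
The deterministic equations are

$$
\dot x_k=\kappa_k\,u\,x_k, \tag{2}
$$

$$
u=b(1-m). \tag{3}
$$

### B. SIR model with population turnover and its deterministic limit

For the SIR model we use the same definitions with $r=\mu(1-1/\mathcal R)$ and $w_k=\kappa_k$. Equation (2) still holds, and Eq. (3) is replaced by

$$
\dot u=b(1+u)(1-m)-\mu\mathcal R\,u. \tag{4}
$$

In both models the endemic states form the simplex $m=1$, $u=0$, which we call the coexistence manifold (CM). By Eq. (2), a trajectory starting at $x\neq0$ stays on the curve $(x_ke^{\kappa_k\tau})_k$, $\tau\in\mathbb R$. It ends at the point $x^*$ of the CM given by

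$$
x_k^*=x_ke^{\kappa_k\tau},\qquad y_k=w_kx_k^*,\qquad \sum_ky_k=1. \tag{5}
$$

The last condition determines $\tau=\tau(x)$ uniquely and smoothly. We call the $y_k$ the frequencies, and write $\bar\kappa=\sum_k\kappa_ky_k$.

## III. Effective diffusion and its polynomial solutions

### A. Time scale separation

The variables $\tau$ and $u$ relax quickly, whereas the frequencies change only through noise. Following the projection approach of Refs. [2,3,6,7], we extend a function $f$ of the frequencies to $F(x)=f(y(x))$. With $e_k$ the unit vectors, the generator of either Markov chain acts on $F$ as

$$
\mathcal GF=\sum_k\kappa_kn_k\Big\{\rho\big[F(x+e_k/\Omega)-F(x)\big]+F(x-e_k/\Omega)-F(x)\Big\}. \tag{6}
$$

Introduce the operators

$$
\hat V=\sum_k\kappa_kx_k\partial_k,\qquad \hat\Delta=\sum_k\kappa_kx_k\partial_k^2,\qquad \partial_k=\partial/\partial x_k. \tag{7}
$$

The first-order term of Eq. (6) is $u\hat VF$. It vanishes identically, because $F$ is constant along trajectories. On the CM the second-order term is $\hat\Delta F/\Omega$. In the slow time $t/\Omega$, the effective diffusion therefore has the generator

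$$
\hat Lf=\hat\Delta F\big|_{m=1}. \tag{8}
$$

For $K=2$ this gives the drift and diffusion coefficients of Ref. [4].

### B. SIS model: a case of any dimension

The coefficients of $\hat L$ are rational functions with powers of $\bar\kappa$ in their denominators. We look for polynomials on which these denominators cancel.

For a nonempty set $B$ of strains, let $x_B=\prod_{l\in B}x_l$ and $\kappa_B=\sum_{l\in B}\kappa_l$, and define

$$
f_B(x)=x_B\sum_{k=1}^K\frac{\kappa_kx_k}{\kappa_B+\kappa_k}. \tag{9}
$$

Put $M=\hat Vm=\sum_k\kappa_kx_k$. Since $\hat V(x_Bx_k)=(\kappa_B+\kappa_k)x_Bx_k$, we have
$$\hat Vf_B=x_BM,\qquad \hat V^2f_B=\kappa_Bx_BM+x_B\hat VM .$$
Now expand $F_B(x)=f_B(x^*)$ and the identity $m(x^*)=1$ in powers of $\tau$:

$$
F_B=f_B+x_B\Big(\tau M+\frac{\tau^2}{2}\hat VM\Big)+\frac{\tau^2}{2}\kappa_Bx_BM+O(\tau^3),
$$

$$
1-m=\tau M+\frac{\tau^2}{2}\hat VM+O(\tau^3).
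$$

Eliminating $\tau$, we obtain

$$
F_B=f_B+x_B(1-m)+\frac{\kappa_Bx_B}{2M}(1-m)^2+O\big((1-m)^3\big). \tag{10}
$$

The remainder is $(1-m)^3$ times a smooth function, so its second derivatives vanish on the CM. At $m=1$ the operator $\hat\Delta$ maps the three displayed terms to

$$
x_B\sum_{l\in B}\frac{2\kappa_l^2}{\kappa_B+\kappa_l},\qquad -2\kappa_Bx_B,\qquad \kappa_Bx_B, \tag{11}
$$

respectively. In the last term the denominator has canceled, because $\hat\Delta(1-m)^2=2M$. Adding the three terms, and using $x=y$ on the CM, we arrive at the exact identity

$$
\hat Lf_B=-\theta_B\prod_{l\in B}y_l,\qquad \theta_B=\sum_{l\in B}\kappa_l\,\frac{\kappa_B-\kappa_l}{\kappa_B+\kappa_l}. \tag{12}
$$

The constant $\theta_B$ is zero if $B$ contains a single strain, and positive otherwise.

## IV. Effective dynamics on the CM

### A. Fixation probabilities

The polynomial (1) is $\pi_i=2f_{\{i\}}$, so Eq. (12) gives $\hat L\pi_i=0$. Thus $\pi_i(y(t))$ is a bounded martingale and converges. For $B=\{i,k\}$, Eq. (12) and Dynkin's formula show that $\int_0^\infty y_iy_k\,dt$ has a finite mean. The limit state must therefore be a vertex of the simplex. Since $\pi_i$ equals 1 at vertex $i$ and 0 at the other vertices, it is the fixation probability of strain $i$.

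Equation (1) has a simple interpretation. Draw two infectives independently from the distribution $y$. One with strain $i$ outlasts one with strain $k$ with probability $\kappa_k/(\kappa_i+\kappa_k)$. Hence *the winning strain is distributed as the strain of the one that recovers later.*

For $K=2$, put $\kappa_2=a$ and $y_2=(1-\xi)/2$. Then
$$\pi_2=\frac{(1-\xi)[(1-a)\xi+a+3]}{4(1+a)},$$
which is the known result [1,3,4].

For the two-strain SIR model, the fixation probability was found in Ref. [4] (see also Appendix A):

$$
\pi_2=1-\pi_1=\frac{e^{1/a}-\omega e^{\omega/a}}{e^{1/a}-a^2e^{a}},\qquad \omega=y_1+a^2y_2,\quad a<1. \tag{13}
$$

### B. Accuracy at finite $N$

We say that strain $i$ *wins* if, at some time, it is the only strain present and $w_in_i\ge\Omega/2$. Let $P_i$ be the exact probability of this event in the Markov chain.

Consider the SIS model with any $K\ge2$, or the SIR model with $K=2$. Suppose that initially at least two strains are present, $n_1(0)\ge\ln^2N$, and no sub-population exceeds $2N$. We prove in Appendices B and C that, for all sufficiently large $N$,

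$$
|P_i-\pi_i|\le C\,\pi_i(1-\pi_i)\left[\frac1{n_1(0)}+\frac{\ln^2N}{N}\right]. \tag{14}
$$

Here $\pi_i$ is evaluated at the projection (5) of the initial state. The constant $C$ depends only on $K$, the $\kappa_k$, $\mathcal R$ and $\mu$. The initial state need not be near the CM, and every strain other than strain 1 may start from a single infective.

### C. Coexistence times and unequal reproduction numbers

This subsection concerns the effective diffusion of the SIS model. For $|B|\ge2$ the function $f_B$ vanishes at the vertices, so Eq. (12) gives $\mathbb E\int_0^\infty\prod_{l\in B}y_l\,dt=f_B/\theta_B$ in slow time. For a pair $i\ne k$, the frequency-weighted coexistence time is

$$
T_{ik}=\mathbb E\int_0^\infty y_iy_k\,dt=\frac{(2\kappa_i+\kappa_k)(\kappa_i+2\kappa_k)}{3\kappa_i\kappa_k(\kappa_i+\kappa_k)}\;y_iy_k\sum_l\frac{\kappa_ly_l}{\kappa_i+\kappa_k+\kappa_l}. \tag{15}
$$

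These times determine the response to small departures from quasi-neutrality. If strain $k$ has reproduction number $\mathcal R(1+s_k/\Omega)$, the operator $\hat L$ acquires the term $\hat S=\sum_ks_k\kappa_kx_k\partial_k$, acting on the extension $F$. For $F=\pi_i(y(x))$, Eq. (10) gives on the CM

$$
\partial_iF=\sum_{k\ne i}c_{ik}y_k,\qquad \partial_kF=-c_{ki}\,y_i\quad(k\neq i). \tag{16}
$$

Since $\kappa_ic_{ik}=\kappa_kc_{ki}$, we find $\hat S\pi_i=\sum_k\kappa_ic_{ik}(s_i-s_k)y_iy_k$. The fixation probability is then

$$
\pi_i+\sum_{k\neq i}\frac{2\kappa_i\kappa_k}{\kappa_i+\kappa_k}\,(s_i-s_k)\,T_{ik}+O(|s|^2). \tag{17}
$$

To justify the remainder, note that $\hat L+\hat S$ maps the displayed terms to a function of size $O(|s|^2\sum_{k<l}y_ky_l)$. The mean time integral of $\sum_{k<l}y_ky_l$ stays bounded for small $s$, because $(\hat L+\hat S)\sum_{k<l}T_{kl}\le-\frac12\sum_{k<l}y_ky_l$.

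For equal rates, Eq. (17) reduces to $y_i+\frac12y_i(s_i-\sum_ks_ky_k)$, as in Refs. [9–11].

## V. Competitive advantage and initial conditions

**Endemic initial conditions.** In the SIS model, $\pi_i/y_i=\phi(\kappa_i)$, where
$$\phi(\kappa)=\sum_k\frac{2\kappa_ky_k}{\kappa+\kappa_k}$$
is strictly decreasing. There is thus a single threshold rate, the root of $\phi(\kappa)=1$. All slower strains do better than their frequency, and all faster strains do worse. The advantage is limited: $y_i^2\le\pi_i\le2y_i-y_i^2$ for every $K$ and all rates.

The coefficient $c_{ik}$ is strictly concave in $\kappa_k$. Replacing unequal competitors by one strain with their mean rate therefore always overestimates $\pi_i$. For example, three equally frequent strains with rates $1,\frac12,\frac14$ win with probabilities $\frac{31}{135},\frac{45}{135},\frac{59}{135}$. The middle strain has no advantage, although the two-strain replacement assigns it $\frac{29}{81}>\frac13$.

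**Small inocula.** Using Eq. (5) for strain 1 to eliminate $\tau$, we have exactly

$$
y_k=z_k\,y_1^{\kappa_k},\qquad z_k=w_k\,n_k\,n_1^{-\kappa_k}\,\Omega^{\kappa_k-1}. \tag{18}
$$

Suppose that $n_1\ge\ln^2N$ and $z_k\to0$ for all $k\ge2$ as $N\to\infty$. Then $y_1\to1$. Equation (14) controls the relative error, so for $i\ge2$

$$
P_i=[1+o(1)]\;A(\kappa_i)\,n_i\,n_1^{-\kappa_i}\,\Omega^{\kappa_i-1}. \tag{19}
$$

The constant is $w_i$ times the slope of Eq. (1) or Eq. (13) at $y_1=1$:

$$
A(a)=\frac{2}{1+a}\quad(\text{SIS}),\qquad A(a)=\frac{(1+a)(1-a^2)}{1-a^2e^{a-1/a}}\quad(\text{SIR},\ K=2). \tag{20}
$$

With $n$ infectives of each of two strains and $\ln^2N\le n\ll N$, the slow strain wins with probability asymptotic to $A(a)(n/\Omega)^{1-a}$. Reference [4] estimated this probability as $(n/N)^{1/a}$, by counting initial conditions on either side of the curve of equal chances. The true value is much larger, because the slow strain can also win from the unfavorable side of that curve. The qualitative conclusion of Ref. [4], that the fast strain is favored, stands.

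**A few infectives.** Now let fixed numbers $j_1\ge1$ and $j_2\ge1$ of infectives, with rates $1$ and $a<1$, enter a population with $S=N-j_1-j_2$. The early growth is now random, and Eq. (19) no longer applies.

We say that the fast strain *takes off* if it reaches $\lceil\ln^2N\rceil$ infectives. The probability of this tends to Whittle's value $1-\mathcal R^{-j_1}$ [12]. We prove in Appendix D that, in both models,

$$
\mathbb P(\text{slow strain wins}\mid\text{fast strain takes off})=[1+o(1)]\,\frac{A(a)\,j_2\,g_a(j_1)}{1-\mathcal R^{-j_1}}\;\Omega^{a-1}, \tag{21}
$$

where $q=1-1/\mathcal R$ and

$$
g_\alpha(j)=q^{\alpha}\sum_{k=1}^{j}\binom jk q^k(1-q)^{j-k}\,\frac{\Gamma(k-\alpha)}{\Gamma(k)}. \tag{22}
$$

For one infective of each strain, the right-hand side of Eq. (21) is asymptotic to $A(a)\,\Gamma(1-a)\,q^a\,\Omega^{a-1}$.

## VI. Discussion

Quasi-neutral competition among any number of SIS strains is decided, in distribution, by one comparison between two infectives. This holds for arbitrarily different rates, even though the noise-induced drift of each strain depends nonlinearly on all the others. The same polynomials give the weighted coexistence times and the first correction for unequal reproduction numbers. The error bound (14) makes the fixation formulas, including the two-strain formulas of Ref. [4], rigorous statements about finite populations. It also leads to the power laws (19) and (21).

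Two problems remain open. The cancellation in Eq. (11) uses $w_k=1$, and we have not found a closed form for the SIR model with three or more strains. Nor have we found the unweighted mean time to fixation for $K\ge3$.

## Appendix A: Two-strain SIR solution and a nondegeneracy bound

In the two-strain SIR model, write $F=\Phi(v)$, where $v=\ln x_1-a^{-1}\ln x_2$ is conserved by Eq. (2). On the CM,

$$
\hat\Delta F=\frac{\Phi''-(y_2-ay_1)\Phi'}{y_1y_2},\qquad \frac{dv}{dy_1}=\frac{\bar\kappa}{ay_1y_2}.
$$

The equation $\hat\Delta F=0$ is solved by $\Phi'\propto y_1y_2e^{\omega/a}$, so $dF/dy_1\propto\bar\kappa e^{\omega/a}$. Since $a+\omega=(1+a)\bar\kappa$, integration gives Eq. (13).

From now on $c$ and $C$ denote positive constants independent of $N$ and of the state. Fix a strain $i$, and put
$$F=\pi_i(y(x)),\qquad D=F(1-F),\qquad H=y_i(1-y_i).$$
In both models,

$$
cH\le D\le CH,\qquad Q\equiv\sum_k\kappa_kx_k^*\,[\partial_kF(x^*)]^2\ge cH. \tag{A1}
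$$

For the SIR model this follows because $|dF/dy_1|$ is bounded above and below, and $Q=(\Phi')^2/(y_1y_2)$. For the SIS model the first bound follows from Eq. (1) and $\sum_k\pi_k=1$. The second follows from Eq. (16), which gives $Q\ge c[y_i(1-y_i)^2+y_i^2(1-y_i)]=cH$.

## Appendix B: Relaxation to the CM

Define
$$\epsilon_k=e^{\kappa_k\tau}/\Omega,\qquad \epsilon=\max_k\epsilon_k,\qquad d=|\tau|+|u|,\qquad \eta=N^{-1/2}\ln N .$$
Call an event *negligible* if its probability is $O(e^{-c\ln^2N})$. Under the assumptions of Section IV B, we show that there is a time $t_1=O(\ln N)$ such that, outside a negligible event,

$$
\rho\le C,\qquad \tau\ge-C,\qquad \epsilon\le C\left[\frac{e^{-ct}}{n_1(0)}+\frac1N\right]\qquad(t\le t_1), \tag{B1}
$$

$$
d\le C\eta\qquad(t_1\le t\le N^6). \tag{B2}
$$

We use the following standard fluid-limit estimate [13]. Consider a density-dependent chain with bounded jumps and smooth rates, whose deterministic solution stays in a fixed bounded set. Over a fixed time interval, the densities deviate from that solution by more than $h\le1$ with probability at most $Ce^{-cNh^2}$.

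### 1. Deterministic contraction

Along deterministic trajectories $y$ is constant, $\dot\tau=-u$, and $m=\sum_ky_ke^{-\kappa_k\tau}$. In the SIS model, Eq. (3) then makes $\tau=0$ globally attracting and linearly stable.

In the SIR model, the function

$$
U=u-\ln(1+u)+b\sum_k\frac{y_k}{\kappa_k}\left(e^{-\kappa_k\tau}-1+\kappa_k\tau\right)
$$

has compact sublevel sets and obeys $\dot U=-\mu\mathcal Ru^2/(1+u)$. LaSalle's principle gives $(\tau,u)\to0$. (A trajectory with $S=0$ enters $S>0$ at once.) The linearized equations $\dot\tau=-u$, $\dot u=b\bar\kappa\tau-\mu\mathcal Ru$ are stable, uniformly in $y$.

By compactness, in both models $d(t)\le Ce^{-ct}d(0)$ uniformly over bounded initial densities with $m\ge\delta$, for any fixed $\delta>0$.

### 2. Initial growth

Choose $\delta$ small, and consider the chain until $m$ first reaches $\delta$. In the SIS model, $\rho\ge(\mathcal R+1)/2$ during this stage.

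In the SIR model, $S$ lies between two immigration-death processes with immigration rate $\mu N$ and per-capita death rates $\mu+b\delta$ and $\mu$. Apply the fluid estimate to these processes on successive unit intervals. Outside a negligible event, $\rho\le C$, and $\rho\ge(\mathcal R+1)/2$ after a fixed time $t_*$, for all times up to $N$ in this stage.

Thus, in either model, $n_1$ dominates a sum of $n_1(0)$ independent linear birth-death processes. These have death rate 1, and birth rate 0 before $t_*$ and $(\mathcal R+1)/2$ afterwards. Each stays above $ce^{ct}$ forever with a fixed positive probability. By the Chernoff bound,
$$n_1(t)\ge c\,n_1(0)e^{ct}$$
throughout the stage, except with probability $e^{-cn_1(0)}$, which is negligible. The stage therefore lasts a time $O(\ln N)$.

If $\tau\ge0$, then $\epsilon=y_1/n_1$. Otherwise $\epsilon\le1/\Omega$. This proves (B1) during the growth stage.

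### 3. Confinement

Choose a fixed $T$ so large that the deterministic flow halves $d$ in time $T$ and brings the states just reached close to the CM. Apply the fluid estimate with $h=\eta$ on successive intervals of length $T$, up to time $N^6$. The union of the exceptional events is negligible. Outside it,
$$d(t+T)\le\tfrac12d(t)+C\eta$$
at the endpoints of the intervals, and $d\le C[d(t)+\eta]$ within each interval. So $d$ stays bounded, which gives $\epsilon\le C/N$, and it falls to $O(\eta)$ within a further time $O(\ln N)$. This proves (B1) and (B2).

## Appendix C: Proof of the error bound

We may assume that strain $i$ is present. Throughout, we stop the chain at the first violation of (B1) or (B2). This changes the expectations of bounded functions by negligible amounts.

### 1. Expansion of the generator

Call a smooth function $\Psi(x)$, defined for $x\ne0$, *admissible* if $\hat V\Psi=0$ and $\Psi$ is constant on the face $x_i=0$ and on the $i$th axis. Both $F$ and $D$ are admissible.

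For such a function and $j=1,2,3$, we have
$$x_k^*\,|\partial_k^j\Psi|\le CH$$
on short segments through $x^*$ in the direction $e_k$. Indeed, for $k\ne i$ we have $x_k^*\le C(1-y_i)$, and the derivative vanishes on the face $x_i=0$. For $k=i$ we have $x_i^*\le Cy_i$, and the derivative vanishes on the $i$th axis.

Invariance along trajectories gives $\Psi(x\pm e_k/\Omega)=\Psi(x^*\pm\epsilon_ke_k)$. Also $n_k\epsilon_k=x_k^*$. Taylor expansion of Eq. (6) therefore yields

$$
\mathcal G\Psi=\Big(1+\frac u2\Big)\sum_k\kappa_k\epsilon_kx_k^*\,\partial_k^2\Psi(x^*)+O(H\epsilon^2). \tag{C1}
$$

The first-order term is $u\hat V\Psi(x^*)=0$.

### 2. The transient

By (A1) and (C1), both $|\mathcal GF|$ and $|\mathcal GD|$ are at most $C\epsilon D$. We integrate the bound (B1) on $\epsilon$ and use Gronwall's inequality. Up to negligible terms, $\mathbb ED(t)\le CD(0)$ for $t\le t_1$, and hence

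$$
|\mathbb EF(t_1)-F(0)|\le CD(0)\left[\frac1{n_1(0)}+\frac{\ln N}{N}\right]. \tag{C2}
$$

### 3. The slow stage

For $t\ge t_1$ we have $\epsilon_k=[1+\kappa_k\tau+O(\eta^2)]/\Omega$. Since $\hat\Delta F(x^*)=0$, Eq. (C1) becomes

$$
\mathcal GF=\frac{\chi\,\tau}{\Omega}+O(H\eta^2/N),\qquad \chi=\sum_k\kappa_k^2x_k^*\,\partial_k^2F(x^*).
$$

We cancel the first term by the perturbed test function method [14]. Set $\zeta=\tau$ in the SIS model and $\zeta=\mu\mathcal R\tau-u$ in the SIR model. Equations (2)–(4) give, in both cases,
$$\mathcal G\zeta=-b\bar\kappa\tau+O(\eta^2).$$
The discreteness of the jumps contributes $O(1/N)$, which is included in the remainder.

The function $\psi=\chi/(b\bar\kappa)$ is admissible and vanishes when $H=0$. Thus $\psi=O(H)$ and $\mathcal G\psi=O(H/N)$. The jumps of $\zeta$ are $O(1/N)$, and the rate-weighted sum of the absolute jumps of $\psi$ is $O(H)$. The product rule for $\mathcal G$ now gives $\mathcal G(\psi\zeta)=-\chi\tau+O(H\eta^2)$, so

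$$
\mathcal G\big(F+\psi\zeta/\Omega\big)=O(H\eta^2/N). \tag{C3}
$$

On the CM, $\hat\Delta D=-2Q$. Equations (C1) and (A1) then imply, for large $N$,

$$
\mathcal GD=-2Q/\Omega+O(H\eta/N)\le-cH/N. \tag{C4}
$$

Consequently, for a sufficiently large constant $C'$, the process
$$F+\psi\zeta/\Omega\pm C'\eta^2D$$
is a supermartingale with the upper sign and a submartingale with the lower sign. Both processes equal 0 when strain $i$ is extinct, and 1 when it is alone.

Until one of these events occurs, $H\ge c/N$. By (C4), the mean waiting time is $O(N^2)$. The probability that neither has occurred by time $N^6$ is therefore $O(N^{-4})$. If strain $i$ is left alone before that time, (B2) shows that it wins.

Optional stopping, together with $\psi\zeta/\Omega=O(\eta^2D)$, gives

$$
P_i=\mathbb EF(t_1)+O\big(\eta^2D(0)\big)+O(N^{-4}).
$$

Since $D(0)\ge c/N$, the last term can be absorbed into the second. Combining this with (C2) proves Eq. (14).

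## Appendix D: Fixed numbers of initial infectives

### 1. The branching limit

Let $Z$ be a linear birth-death process with birth rate $\mathcal R$, death rate 1 and $Z(0)=j$. Put $\lambda=\mathcal R-1$. The limit $W=\lim_{t\to\infty}e^{-\lambda t}Z(t)$ is a sum of a Binomial$(j,q)$ number of independent exponential variables of mean $1/q$ [15].

For $0<\alpha<1$, Eq. (22) therefore says that $g_\alpha(j)=\mathbb E[W^{-\alpha};W>0]$. We have $g_\alpha(0)=0$ and $j^\alpha g_\alpha(j)\to1$ as $j\to\infty$. By the Markov property, $e^{\alpha\lambda t}g_\alpha(Z(t))$ is a martingale.

### 2. The epidemic before take-off

Let $\ell=\lceil\ln^2N\rceil$, and let $\sigma$ be the first time at which $n_1\in\{0,\ell\}$. Choose $\nu$ and $\alpha$ such that

$$
1-a<\nu<\frac{1-a}{a},\qquad a<\alpha<1,\qquad \alpha\nu>1-a,
$$

and put $t_2=(\nu/\lambda)\ln N$. We claim that for some $\gamma>0$, outside a negligible event,

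$$
n_2\le N^{a\nu}\ln^2N,\qquad |\rho-\mathcal R|\le N^{-\gamma}\qquad\text{for }t\le\min(\sigma,t_2). \tag{D1}
$$

First, $\rho\le\mathcal R+N^{-1/3}$. This is trivial in the SIS model, and in the SIR model it follows from the upper immigration-death bound of Appendix B. So $n_2$ is dominated by a linear birth-death process with growth rate $a(\lambda+N^{-1/3})$. Divided by its mean, that process is a martingale with a uniformly bounded exponential moment. Doob's inequality gives the first bound in (D1).

It follows that $m=O(N^{a\nu-1}\ln^2N)$, with $a\nu<1$. The second bound then follows from Eq. (3) in the SIS model, and from the lower immigration-death bound in the SIR model.

Let $\sigma'$ be the minimum of $\sigma$, $t_2$ and the first violation of (D1). If $\rho$ were equal to $\mathcal R$, both
$$e^{\alpha\lambda t}g_\alpha(n_1)\qquad\text{and}\qquad n_2\,g_a(n_1)$$
would be martingales. Before $\sigma'$, their actual drifts are at most $C\ell N^{-\gamma}$ times their values in absolute size. Since $\ell N^{-\gamma}t_2\to0$, their expectations at $\sigma'$ equal their initial values up to a factor $1+o(1)$.

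For the first process, $g_\alpha(n_1)\ge c\ell^{-\alpha}$ when $1\le n_1\le\ell$, so

$$
\mathbb P(\sigma'=t_2<\sigma)\le C\ell^\alpha N^{-\alpha\nu}=o(N^{a-1}). \tag{D2}
$$

This event contributes at most $C\ell^{\alpha}N^{(a-\alpha)\nu}\ln^2N=o(1)$ to the expectation of the second process. Violations of (D1) contribute negligibly.

Let $\mathcal E$ be the event that $\sigma'=\sigma$, that (D1) holds at that time, and that $n_1(\sigma)=\ell$. Since $g_a(0)=0$ and $\ell^ag_a(\ell)\to1$, we obtain

$$
\ell^{-a}\,\mathbb E[n_2(\sigma);\mathcal E]=[1+o(1)]\,j_2\,g_a(j_1). \tag{D3}
$$

### 3. Conclusion

On $\mathcal E$, the quantity $z_2$ of Eq. (18) is at most $CN^{a\nu+a-1}\ln^2N$, which tends to zero. We may therefore apply Eq. (19) at time $\sigma$, with $n_1=\ell$, uniformly on $\mathcal E$. Together with (D2) and (D3), this gives

$$
\mathbb P(\text{fast strain takes off and slow strain wins})=[1+o(1)]\,A(a)\,j_2\,g_a(j_1)\,\Omega^{a-1}.
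$$

Finally, $\mathcal R^{-n_1}$ has drift $O(N^{-\gamma})$ before $\sigma'$. Optional stopping and (D2) show that the take-off probability tends to $1-\mathcal R^{-j_1}$. Dividing by it proves Eq. (21).
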